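\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\OO{{\mathcal O}}
\def\CC{{\mathcal C}}
\def\m{{\mathfrak m}}
\def\w{\widetilde}
\def\ut{{\underline{t}}}
\def\uv{{\underline{v}}}
\def\unu{{\underline{\nu}}}
\def\one{{\underline{1}}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Semigroup Poincar\'e series of collections of valuations over an arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the complete local ring of a rational surface singularity with an arbitrary residue field, for instance $\K[[x,y]]$. For any finite collection of curve and divisorial valuations on $R$, we express the generating series of the semigroup of values as a finite sum over partial orientations of the resolution graph. For a regular ring with an infinite residue field, we find all the collections for which this series is a product of binomials. We also compute the classical Poincar\'e series of any such collection on $R$.
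\end{abstract}

\section{Introduction}\label{sect:intro}
Let $(R,\m)$ be a complete normal Noetherian local domain of dimension two with residue field $k$. By a valuation on $R$ we mean a map $\nu:R\to\Z_{\ge0}\cup\{+\infty\}$ with the following properties:
\begin{enumerate}
\item[1)] $\nu(0)=+\infty$, $\nu(1)=0$, and $\nu(fg)=\nu(f)+\nu(g)$;
\item[2)] $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$;
\item[3)] $0<\min\{\nu(f):f\in\m\}<+\infty$.
\end{enumerate}
A collection $\unu=(\nu_1,\ldots,\nu_r)$ of valuations has the {\em semigroup of values} $S=\unu(R)\cap\Z^r$ and defines the ideals $J(\uv)=\{f:\unu(f)\ge\uv\}$. Its {\em semigroup Poincar\'e series} and its {\em classical Poincar\'e series} (the one of \cite{CDK}) are
\begin{align*}
P^S(\ut)&=\sum_{\uv\in S}\ut^{\uv},\\
P(\ut)&=\sum_{\uv\in\Z^r_{\ge0}}\ \sum_{K\subset\{1,\ldots,r\}}(-1)^{|K|+1}\len\bigl(R/J(\uv+\one_K)\bigr)\,\ut^{\uv},
\end{align*}
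where $\one_K$ is the characteristic vector of $K$.

Campillo, Delgado and Gusein-Zade \cite{CDG} computed both series for one valuation on $\K[[x,y]]$, where $\K$ is a subfield of $\C$. Both are products of integer powers of binomials $1-t^m$. The case $\K=\R$ had been treated in \cite{BLMS,Real}. For one valuation on a regular ring with a non-closed residue field, see also \cite{GK,KM,CV}.

For several valuations over $\C$, the classical series is known on the plane \cite{Duke,DG} and on rational surface singularities \cite{Inv,CMH}. Its motivic versions on the plane were studied in \cite{Monats} and, over perfect fields, in \cite{Moyano}. (The ``semigroup'' series of those two papers refer to the extended semigroup and differ from $P^S$.) The structure and the generators of $S$ for plane curves and for plane divisorial valuations over an algebraically closed field are described in \cite{Delgado,London,DGN}. However, a version of the semigroup series for several valuations was left open in \cite{BLMS}, and we know of no earlier general formula for $P^S(\ut)$ in terms of a resolution, even for $R=\C[[x,y]]$.

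Theorem~\ref{theo:semigroup} gives such a formula for any number of curve and divisorial valuations on any rational surface singularity. The residue field may be finite or imperfect, and $R$ need not contain a field. For example, for the divisorial valuations on $\C[[x,y]]$ given by a set $I$ of vertices of a resolution graph $\Gamma$, it reads
$$
P^S(\ut)=\frac{1}{\prod_{\sigma\in\Gamma}(1-\ut^{M_\sigma})}\sum_{\omega}(-1)^{|\omega|-|\Gamma\setminus I|}\prod_{(\rho\to\sigma)\in\omega}(1-\ut^{M_\sigma}).
$$
Here $M_\sigma$ is the value of a curvette at the vertex $\sigma$, and $\omega$ runs over the ways of directing some of the edges so that $I$ is the set of vertices with no outgoing edge. For one valuation the sum has one term, and Theorem~\ref{theo:semigroup} gives \cite[Theorem~1]{CDG}. Theorem~\ref{theo:cyclotomic} says exactly which collections on a regular ring with $|k|\ge r$ keep the product form. Theorem~\ref{theo:classical} computes the classical series in the generality of Theorem~\ref{theo:semigroup} and extends \cite[Theorems~2 and~3]{CDG}. For an algebraically closed $k$, our formula for $P^S$ holds for all collections if and only if the singularity is rational (Proposition~\ref{prop:converse}).

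The difficulty with $P^S$ is that one value is taken by functions with many different divisors on the resolution, and it must be counted once. We write the indicator function of $S$ as a sum of finite differences over the lattice of exceptional cycles. By Lipman's results \cite{Lipman}, each difference can be computed on the reduced exceptional divisor, where it becomes a question about a tree. Similar differences, applied to Hilbert functions, are standard in the cohomological approach to the classical series \cite{CHR,Nemethi}.

Section~\ref{sect:resolution} fixes the notation, and Section~\ref{sect:divisor} collects the facts that we need about the exceptional divisor. The three theorems are proved in Sections~\ref{sect:semigroup}, \ref{sect:cyclotomic} and~\ref{sect:classical}. Section~\ref{sect:other} treats the valuations with an infinite resolution process and the non-rational singularities.

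\section{Valuations and their resolutions}\label{sect:resolution}
A {\em curve valuation} is defined by a prime ideal $\mathfrak p$ of height one: it is the order function of the normalization of $R/\mathfrak p$, which is a discrete valuation ring. A {\em divisorial valuation} is the order of vanishing along an exceptional curve of a resolution of $\operatorname{Spec}R$. Let $\nu_1,\ldots,\nu_r$, $r\ge1$, be distinct valuations of these two kinds, and let $\CC\subset\{1,\ldots,r\}$ be the set of indices of the curve ones.

We fix a {\em resolution of the collection}. This is a resolution $\pi:X\to\operatorname{Spec}R$ such that:
\begin{enumerate}
\item[1)] the reduced closed fibre $E=\bigcup_{\sigma\in\Gamma}E_\sigma$ is a normal crossing divisor with regular components;
\item[2)] for $i\notin\CC$, $\nu_i$ is the order of vanishing along a component $E_{\delta_i}$;
\item[3)] the strict transforms $\w C_i$, $i\in\CC$, of the curves are regular and disjoint, and $\w C_i$ meets $E$ transversally at a point $p_i$ lying on only one component $E_{\delta_i}$.
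\end{enumerate}
It exists since $R$ is excellent. We put $I=\{\delta_i:i\notin\CC\}$, and $E_U=\sum_{\sigma\in U}E_\sigma$ for $U\subset\Gamma$. The letter $\Gamma$ also denotes the dual graph, whose edges we identify with the nodes of $E$.

Except in Proposition~\ref{prop:converse}, we assume that $R$ is {\em rational}, that is, $H^1(X,\OO_X)=0$. This condition does not depend on the resolution and holds for regular rings.

\subsubsection*{Degrees.}
The ring $k_\sigma=H^0(E_\sigma,\OO_{E_\sigma})$ is a finite field extension of $k$. Let $h_\sigma=[k_\sigma:k]$. Degrees on $E_\sigma$ are always taken over $k_\sigma$. In particular, a closed point $p\in E_\sigma$ has the degree $d_\sigma(p)=[k(p):k_\sigma]$. We put $h_p=[k(p):k]=h_\sigma d_\sigma(p)$, and $d_i=d_{\delta_i}(p_i)$ for $i\in\CC$. Intersection numbers and Euler characteristics are measured by lengths over $R$, so that $D\cdot E_\sigma=h_\sigma\deg\OO(D)|_{E_\sigma}$.

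\subsubsection*{Dual cycles.}
Let $E^*_\sigma\in\bigoplus_\rho\Q E_\rho$ be defined by $E^*_\sigma\cdot E_\sigma=-h_\sigma$ and $E^*_\sigma\cdot E_\rho=0$ for $\rho\ne\sigma$. All its coefficients are positive, because $E$ is connected and the intersection form is negative definite. Let $M_\sigma\in\Q^r_{>0}$ be the vector of its coefficients at $E_{\delta_1},\ldots,E_{\delta_r}$.

\begin{definition}
For a power series $\Phi$ in $\ut$ and in variables $x_\sigma$, $\sigma\in\Gamma$, the series $[\Phi]\in\Z[[\ut]]$ is obtained by replacing each monomial $\prod x_\sigma^{n_\sigma}$ by $\ut^{\sum n_\sigma M_\sigma}$ if the cycle $\sum n_\sigma E^*_\sigma$ is integral, and by $0$ otherwise.
\end{definition}

\begin{remark}\label{rem:regular}
Let $R$ be regular. Then $\pi$ is a composition of blow-ups of points. The total transforms of their exceptional curves form a basis of the lattice of cycles with the intersection matrix $\operatorname{diag}(-h_\sigma)$. Hence the integer matrix $(-E_\sigma\cdot E_\rho/h_\rho)$ has determinant $1$, and all the cycles $E^*_\sigma$ are integral. In this case $[\,\cdot\,]$ is simply the substitution $x_\sigma=\ut^{M_\sigma}$.
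\end{remark}

For $f\ne0$, let $w(f)$ be the exceptional part of the divisor of $f$ on $X$. It is a combination of the cycles $E^*_\sigma$ with coefficients in $\Z_{\ge0}$, and its coefficient at $E_{\delta_1}$ is at most $\nu_1(f)$. Therefore
\begin{equation}\label{eq:finite}
\text{the set }\{w(f):\nu_1(f)\le v\}\text{ is finite for each }v\in\Z.
\end{equation}
For an integral cycle $Z\ge0$, the non-zero sections of $\OO_X(-Z)$ are the functions $f\in R$ with $w(f)\ge Z$.

\section{Line bundles on the exceptional divisor}\label{sect:divisor}
The statements of this section belong to the theory developed in \cite{Lipman}. We include the proofs, since we need them with no restriction on $k$.

The fibres of $\pi$ have dimension at most one, so $H^2$ vanishes on coherent sheaves on $X$. Thus the vanishing of $H^1$ passes from a coherent sheaf to its quotients. In particular $H^1(\OO_Y)=0$ for each integral cycle $Y>0$, and so $\chi(Y):=\chi(\OO_Y)>0$ and $\chi(E_\sigma)=h_\sigma$.

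\begin{lemma}\label{lemma:tree}
One has $H^1(X,\OO_X(-E))=0$. The graph $\Gamma$ is a tree. It has a vertex $o$ such that $k_o=k$ and, for each $\sigma\ne o$, the first edge $p$ on the way from $\sigma$ to $o$ has $k(p)=k_\sigma$.
\end{lemma}

\begin{proof}
The sheaf $\m\OO_X$ is a quotient of a free sheaf, so $H^1(\m\OO_X)=0$. Its sections form a proper ideal of $R$ containing $\m$, that is, $\m$ itself. Therefore $\chi(\OO_X/\m\OO_X)=1$. The sheaf $\OO_X/\m\OO_X$ has a finite filtration whose quotients are $\OO_E$-modules, and their cohomology groups are vector spaces over the field $k'=H^0(\OO_E)$. Hence $[k':k]$ divides $1$. So $R\to H^0(\OO_E)$ is onto, which gives the first statement, and $\chi(E)=1$.

Choose a vertex $o$ with $h_o$ minimal, and a spanning tree of $\Gamma$. For $\sigma\ne o$, let $p(\sigma)$ be the first edge on the way from $\sigma$ to $o$ in this tree. Then
$$
1=\chi(E)=\sum_\sigma h_\sigma-\sum_p h_p=h_o-\sum_{\sigma\ne o}(h_{p(\sigma)}-h_\sigma)-{\sum_p}'h_p,
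$$
where the last sum is over the edges outside the spanning tree. Each subtracted term is either zero or at least $h_o$. So all of them vanish, the last sum is empty, and $h_o=1$.
\end{proof}

\begin{lemma}\label{lemma:lift}
Let $A\subset\CC$ and $\w C_A=\sum_{i\in A}\w C_i$. Let $L$ be a line bundle on $X$ such that $L(-\w C_A)$ has non-negative degree on each $E_\sigma$. Then any family of sections of $L$ on the components of $E+\w C_A$ which agree at the intersection points comes from a section of $L$ on $X$.
\end{lemma}

\begin{proof}
By \cite[Theorem~12.1]{Lipman}, a line bundle on $X$ with non-negative degrees on all the curves $E_\sigma$ is generated by its global sections. Thus $L(-\w C_A-E)$ is a quotient of a finite sum of copies of $\OO_X(-E)$, and its $H^1$ vanishes by Lemma~\ref{lemma:tree}. So the restriction of sections of $L$ to the normal crossing divisor $E+\w C_A$ is onto.
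\end{proof}

For a finite set $N$ of closed points of $E_\sigma$, let $D_\sigma(N)\subset\Z_{\ge0}$ be the set of degrees of the effective divisors on $E_\sigma\setminus N$, the zero divisor included. Let $\varepsilon_\sigma\Z$, $\varepsilon_\sigma>0$, be the group of degrees of all the divisors on $E_\sigma$.

\begin{lemma}\label{lemma:conic}
A line bundle on $E_\sigma$ is determined by its degree $n$, and its space of sections has dimension $\max\{0,n+1\}$ over $k_\sigma$. If $|N|\le|k|$, then $D_\sigma(N)=\varepsilon_\sigma\Z_{\ge0}$.
\end{lemma}

\begin{proof}
The curve $E_\sigma$ is regular and has genus zero. The Riemann--Roch theorem gives the first statement and shows that the bundles of non-negative degree have no base points. If $k$ is infinite, such a bundle therefore has a section with no zeroes in $N$. If $k$ is finite, the genus zero curve $E_\sigma$ is the projective line over $k_\sigma$, and it has a rational point outside $N$.
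\end{proof}

For a finite field $k$ and any $N$, the set $D_\sigma(N)$ is the numerical semigroup generated by those $d$ for which $N$ does not contain all the points of degree $d$ of the projective line over $k_\sigma$. It depends only on $|k_\sigma|$ and on the degrees of the points of $N$.

\section{The semigroup Poincar\'e series of a collection}\label{sect:semigroup}
A {\em partial orientation} $\omega$ of $\Gamma$ is a set of edges with a direction chosen on each of them. Let $\In(\sigma)$ and $\Out(\sigma)$ be the sets of edges of $\omega$ which enter and leave $\sigma$. We call $\sigma$ a {\em sink} if $\Out(\sigma)=\emptyset$. Put
$$
\Pi_\omega=\prod_{\sigma\in\Gamma}\ \prod_{p\in\In(\sigma)}\bigl(1-x_\sigma^{d_\sigma(p)}\bigr),
\qquad
Q_U=\sum_{\omega}(-1)^{|\omega|-|\Gamma\setminus U|}\,\Pi_\omega ,
$$
where $U\subset\Gamma$ and the sum is over the partial orientations whose set of sinks is exactly $U$. Since $\Gamma$ is a tree, each directed path extends to one ending in a sink. In particular $Q_\emptyset=0$.

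For $A\subset\CC$, put
$$
I_A=\{\delta_i:1\le i\le r,\ i\notin A\},\qquad B_{A,\sigma}=\{p_i:i\in\CC\setminus A,\ \delta_i=\sigma\},
$$
$$
\Theta_A=\prod_{i\in A}\frac{t_i\,x_{\delta_i}^{d_i}}{1-t_i}\,.
$$
Finally, let $\zeta_\sigma(N)=\sum_{n\in D_\sigma(N)}x_\sigma^n$, with one exception: $\zeta_\sigma(\emptyset)=0$ for $\sigma\notin I$.

\begin{theorem}\label{theo:semigroup}
If $|k|\ge r$, in particular if $k$ is infinite, then
\begin{equation}\label{eq:main}
P^S(\ut)=\left[\frac{\sum_{A\subset\CC}\Theta_A\,Q_{I_A}}{\prod_{\sigma\in\Gamma}(1-x_\sigma)}\right].
\end{equation}
For an arbitrary residue field,
\begin{equation}\label{eq:general}
P^S(\ut)=\Bigl[\sum_{A\subset\CC}\Theta_A\sum_\omega\Pi_\omega\prod_{\sigma\in\Gamma}\ \sum_{N\subset\Out(\sigma)}(-1)^{|\Out(\sigma)\setminus N|}\,\zeta_\sigma(N\cup B_{A,\sigma})\Bigr],
\end{equation}
where $\omega$ runs over all the partial orientations of $\Gamma$.
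\end{theorem}

We need some notation and two lemmas. Fix $\uv\in\Z^r_{\ge0}$ and put
$$
Z_{\uv}=\sum_{i\notin\CC}v_iE_{\delta_i},\qquad \Lambda_{\uv}=Z_{\uv}+\sum_{\sigma\notin I}\Z_{\ge0}E_\sigma .
$$
For a function $\varphi:\Lambda_{\uv}\to\Z$ with finite support, telescoping in each coordinate gives
\begin{equation}\label{eq:telescope}
\varphi(Z_{\uv})=\sum_{Z\in\Lambda_{\uv}}\Delta\varphi(Z),\quad\text{where}\quad
\Delta\varphi(Z)=\sum_{U\subset\Gamma\setminus I}(-1)^{|U|}\varphi(Z+E_U).
\end{equation}
To $\uv$ and $Z=\sum z_\sigma E_\sigma\in\Lambda_{\uv}$ we attach the bundle $L=\OO_X(-Z)$ and the data
$$
a_i=v_i-z_{\delta_i}\ \ (i\in\CC),\qquad A=\{i\in\CC:a_i>0\},
$$
$$
n_\sigma=\deg L|_{E_\sigma},\qquad m_\sigma=\deg L(-\w C_A)|_{E_\sigma}=n_\sigma-\sum_{i\in A,\ \delta_i=\sigma}d_i .
$$
We call the pair $(\uv,Z)$ {\em admissible} if all the numbers $a_i$ and $m_\sigma$ are non-negative. One has $Z=\sum n_\sigma E^*_\sigma$. So the admissible pairs correspond bijectively to the families of non-negative integers $(a_i,m_\sigma)$ for which this cycle is integral, and
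\begin{equation}\label{eq:monomial}
\ut^{\uv}=\Bigl[\prod_{i\in A}t_i^{a_i}x_{\delta_i}^{d_i}\prod_{\sigma}x_\sigma^{m_\sigma}\Bigr].
\end{equation}

Let $\varphi(Z)=1$ if there is $f\in R$ with $\unu(f)=\uv$ and $w(f)\ge Z$, and let $\varphi(Z)=0$ otherwise. This function has finite support by (\ref{eq:finite}), and $\varphi(Z_{\uv})$ is the coefficient of $\ut^{\uv}$ in $P^S$.

For $U\subset\Gamma\setminus I$, let $F^U_\sigma$ be the set of sections of $L|_{E_\sigma}$ which
\begin{enumerate}
\item[1)] vanish at the points $p_i\in E_\sigma$ with $i\in A$, and at no point of $B_{A,\sigma}$;
\item[2)] are not identically zero if $\sigma\in I$, and are identically zero if $\sigma\in U$.
\end{enumerate}
A family $(s_\sigma)\in\prod_\sigma F^U_\sigma$ is called {\em compatible} if, at each node of $E$, either both of the corresponding sections vanish or neither does.

\begin{lemma}\label{lemma:reduction}
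If $(\uv,Z)$ is not admissible, then $\Delta\varphi(Z)=0$. If it is admissible, then $\varphi(Z+E_U)=1$ if and only if $\prod_\sigma F^U_\sigma$ contains a compatible family.
\end{lemma}

\begin{proof}
Let $f$ be a section of $L$ on $X$. The equality $\unu(f)=\uv$ means that this section is not identically zero on any $E_\sigma$ with $\sigma\in I$, and that its restriction to $\w C_i$ has order exactly $a_i$ at $p_i$ for each $i\in\CC$. The inequality $w(f)\ge Z+E_U$ means that the section vanishes on $E_U$.

If some $a_i<0$, all the terms of $\Delta\varphi(Z)$ are zero. Let $m_\sigma<0$. A section with $\unu(f)=\uv$ vanishes at the points $p_i$, $i\in A$, and therefore on the whole of $E_\sigma$. If $\sigma\in I$, there is no such section. If $\sigma\notin I$, the terms of $\Delta\varphi(Z)$ indexed by $U\not\ni\sigma$ and by $U\cup\{\sigma\}$ cancel.

Let the pair be admissible. If $\varphi(Z+E_U)=1$, the restrictions of the corresponding section form a compatible family. Conversely, let $(s_\sigma)$ be a compatible family. Go through the vertices $\sigma\ne o$ in the order of increasing distance from $o$. The node leading from $\sigma$ towards $o$ has the residue field $k_\sigma$ by Lemma~\ref{lemma:tree}. So we can multiply $s_\sigma$ by an element of $k_\sigma^*$ to make it agree at this node with the preceding section. This gives a section on $E$ which vanishes at $p_i$ for $i\in A$. On each $\w C_i$, $i\in A$, take a section of order exactly $a_i>0$. By Lemma~\ref{lemma:lift}, these sections together lift to a section $f$ on $X$. It satisfies $\unu(f)=\uv$ and $w(f)\ge Z+E_U$.
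\end{proof}

The existence of a compatible family is a combinatorial question, and we answer it in an abstract form.

\begin{lemma}\label{lemma:boolean}
Let $\Gamma$ be a finite tree with a set $F_\sigma$, possibly empty, at each vertex. Suppose that, for each edge $p$ at $\sigma$, some of the elements of $F_\sigma$ are said to vanish at $p$. For disjoint sets $V$ and $N$ of edges at $\sigma$, let $g_\sigma(V,N)=1$ if some element of $F_\sigma$ vanishes at all the edges of $V$ and at no edge of $N$, and let $g_\sigma(V,N)=0$ otherwise. Then
\begin{equation}\label{eq:boolean}
\sum_\omega\prod_\sigma\ \sum_{V\subset\In(\sigma)}\ \sum_{N\subset\Out(\sigma)}(-1)^{|V|+|\Out(\sigma)\setminus N|}\,g_\sigma(V,N)
\end{equation}
equals $1$ if $\prod_\sigma F_\sigma$ contains a compatible family, and $0$ otherwise.
\end{lemma}

\begin{proof}
We use induction on the number of edges. The case of one vertex is clear. Let an edge $p$ with the ends $\sigma'$ and $\sigma''$ divide $\Gamma$ into trees $\Gamma'\ni\sigma'$ and $\Gamma''\ni\sigma''$. Let $a',b',c'\in\{0,1\}$ indicate, respectively, whether $\Gamma'$ has a compatible family, one not vanishing at $p$, and one vanishing at $p$. Define $a'',b'',c''$ in the same way. The induction hypothesis expresses each of these six numbers in the form (\ref{eq:boolean}), with $F_{\sigma'}$ or $F_{\sigma''}$ replaced by the appropriate subset.

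It follows that the terms of (\ref{eq:boolean}) with $p\notin\omega$ add up to $a'a''$. Those with $p$ directed from $\sigma'$ to $\sigma''$ add up to $(b'-a')(a''-c'')$, and symmetrically for the opposite direction. The total is
$$
a'a''-(a'-b')(a''-c'')-(a'-c')(a''-b'').
$$
The first term indicates that both sides have compatible families. The other two indicate the two mutually exclusive ways in which such families can fail to match: all those on one side vanish at $p$, and none on the other side does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:semigroup}]
By (\ref{eq:telescope}) and Lemma~\ref{lemma:reduction}, $P^S$ is the sum of $\Delta\varphi(Z)\,\ut^{\uv}$ over the admissible pairs. For such a pair, $\varphi(Z+E_U)$ is given by (\ref{eq:boolean}) for the sets $F^U_\sigma$. The set $F^U_\sigma$ depends on $U$ only through whether $\sigma\in U$. Hence $\Delta\varphi(Z)$ is given by (\ref{eq:boolean}) with $g_\sigma$ replaced by the following function $\bar g_\sigma$. For $\sigma\in I$ it is the function $g_\sigma$ of the set $F^\emptyset_\sigma$. For $\sigma\notin I$ it is the difference of the functions $g_\sigma$ of the sets $F^\emptyset_\sigma$ and $F^{\{\sigma\}}_\sigma$.

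If $\sigma\notin I$ and $N\cup B_{A,\sigma}=\emptyset$, the zero section satisfies the conditions in both sets, and $\bar g_\sigma(V,N)=0$. In all the other cases the zero section is excluded. Then $\bar g_\sigma(V,N)$ indicates the existence of a non-zero section which vanishes on $V$ and at the points $p_i\in E_\sigma$, $i\in A$, and has no zeroes in $N\cup B_{A,\sigma}$. Since a bundle is determined by its degree, such a section exists if and only if
$$
m_\sigma-\sum_{p\in V}d_\sigma(p)\in D_\sigma(N\cup B_{A,\sigma}).
$$
So in every case $\bar g_\sigma(V,N)$ is the coefficient of $x_\sigma^{m_\sigma}$ in $\zeta_\sigma(N\cup B_{A,\sigma})\prod_{p\in V}x_\sigma^{d_\sigma(p)}$. The alternating sums over the sets $V$ produce $\Pi_\omega$. Thus $\Delta\varphi(Z)$ is the coefficient of $\prod x_\sigma^{m_\sigma}$ in the sum over $\omega$ in (\ref{eq:general}). Multiplying by (\ref{eq:monomial}) and summing over $A$, over $a_i\ge1$ for $i\in A$, and over $m_\sigma\ge0$, we get (\ref{eq:general}).

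Now let $|k|\ge r$. A sink $\sigma\notin I_A$ contributes the factor $\zeta_\sigma(\emptyset)=0$ to (\ref{eq:general}). So we may assume that all the sinks of $\omega$ lie in $I_A$. Then different edges leaving $\sigma$ lead to different vertices of $I_A\setminus\{\sigma\}$, and therefore $|\Out(\sigma)\cup B_{A,\sigma}|\le r$. By Lemma~\ref{lemma:conic}, each non-zero series $\zeta_\sigma$ which occurs is $(1-x_\sigma^{\varepsilon_\sigma})^{-1}$. We may replace it by $(1-x_\sigma)^{-1}$. Indeed, all the degrees $d_\sigma(p)$ are multiples of $\varepsilon_\sigma$, so each added monomial has $\varepsilon_\sigma\nmid n_\sigma$ for some $\sigma$ and does not correspond to an integral cycle.

After this replacement, the sum over $N$ for $\sigma\in I_A$ equals $(1-x_\sigma)^{-1}$ if $\sigma$ is a sink, and $0$ otherwise. For $\sigma\notin I_A$ it equals $(-1)^{|\Out(\sigma)|-1}(1-x_\sigma)^{-1}$. This gives (\ref{eq:main}).
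\end{proof}

If all the sinks of $\omega$ lie on one side of an edge, then this edge belongs to $\omega$ and is directed to that side. This gives the following special case.

\begin{corollary}\label{cor:one}
For one valuation and any residue field,
$$
P^S(t)=\Bigl[\Pi_\omega\prod_{\sigma\in\Gamma}(1-x_\sigma)^{-1}\Bigr],
$$
where $\omega$ directs all the edges towards $\delta_1$.
\end{corollary}

\begin{remark}\label{rem:source}
Let $R=\K[[x,y]]$ with $\K\subset\C$, and let $r=1$. For the minimal resolution, $\Gamma$ is the quotient graph $\check\Gamma$ of \cite{CDG}, and $M_\sigma$ has the same meaning as there. The nodes of $E$ and the point $p_1$ have degree one on their components, except for one point of degree $\ell_j$ on each splitting component $E_{\rho_j}$. That point is $p_1$ or leads towards $\delta_1$, so its degree $\ell_j$ does not enter $\Pi_\omega$. Thus the exponent of $1-t^{M_\sigma}$ in Corollary~\ref{cor:one} is the valency of $\sigma$ minus two, where the valency of $\delta_1$ is increased by one. This is the formula of \cite[Theorem~1]{CDG}.
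\end{remark}

\begin{remark}
The polynomial $Q_U$ does not involve the self-intersection numbers, and it is familiar in the theory of network reliability. Suppose that each edge $p$ can be passed towards its end $\sigma$ with probability $1-x_\sigma^{d_\sigma(p)}$, independently for all the edges and both directions. Then $Q_U$ is Satyanarayana's expansion \cite{Sat} of the probability that $U$ can be reached from every vertex. We do not use this interpretation in the proofs.
\end{remark}

\begin{example}
Let $\nu_1$ and $\nu_2$ be the monomial valuations on $k[[x,y]]$ with the weights $(1,1)$ and $(1,4)$. The graph is a chain with the vertices $1,2,3,4$, one has $I=\{1,4\}$, and $x_j=t_1t_2^{\,j}$. Five partial orientations occur in $Q_I$. Grouping them by the state of the middle edge, we get
$$
P^S=\frac{1}{(1-x_2)(1-x_3)}+\frac{x_1}{(1-x_1)(1-x_2)}+\frac{x_4}{(1-x_3)(1-x_4)}\,.
$$
\end{example}

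\begin{example}
Take the curves on $k[[x,y]]$ defined by $r$ pairwise non-proportional irreducible forms of degrees $d_1,\ldots,d_r$. One blow-up is a resolution. With $T=t_1\cdots t_r$ and $u_i=t_iT^{d_i}/(1-t_i)$, Equation~(\ref{eq:main}) gives
$$
P^S=\frac{\prod_i(1+u_i)-\prod_iu_i}{1-T}\,.
$$
For all the $r=q+1$ lines over $\mathbb F_q$, Equation~(\ref{eq:general}) gives this series minus $T$. So the bound $|k|\ge r$ for (\ref{eq:main}) is sharp.

For the forms $x$ and $x^2+y^2$ over $\R$, the semigroup contains $(1,1)$ and $(2,1)$, but no $(1,b)$ with $b>1$. On a complex curve, cancellation of the leading terms on the second branch would produce such a value. So the fact that the semigroup of one branch over $\K$ is the semigroup of a complex curve \cite[Proposition~2]{CDG} does not extend to two branches.
\end{example}

\section{Cyclotomic semigroup Poincar\'e series}\label{sect:cyclotomic}
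A series in $\Z[[\ut]]$ with constant term $1$ has a unique expansion $\prod(1-\ut^{m})^{s_m}$, where $m\in\Z^r_{\ge0}\setminus\{0\}$ and $s_m\in\Z$. As in \cite{CDG}, it is called {\em cyclotomic} if only finitely many $s_m$ are non-zero. For one curve or divisorial valuation on a regular ring, $P^S$ is cyclotomic by Corollary~\ref{cor:one}.

\begin{theorem}\label{theo:cyclotomic}
Let $R$ be regular and let $2\le r\le|k|$. The series $P^S(\ut)$ is cyclotomic if and only if all the valuations are divisorial and, on their minimal resolution, each connected component of $\Gamma\setminus I$ has exactly one vertex adjacent to $I$.
\end{theorem}

We begin with a numerical statement. For vertices $\sigma\ne\tau$, let $d_\sigma^{\tau}=d_\sigma(p)$, where $p$ is the first edge on the way from $\sigma$ to $\tau$. Put $d_\tau^\tau=0$.

\begin{lemma}\label{lemma:lattice}
Let $R$ be regular, and let $\pi$ be the minimal resolution of a collection of divisorial valuations. Let $\tau\ne\tau'$ be vertices of one component $T$ of $\Gamma\setminus I$, both adjacent to $I$. Then
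$$
\sum_{\sigma\in T}(d_\sigma^{\tau'}-d_\sigma^{\tau})M_\sigma\notin\sum_{\gamma\in I}\Z M_\gamma .
$$
\end{lemma}

\begin{proof}
Let $b_\sigma=-E_\sigma^2/h_\sigma$. It equals one plus the sum of the degrees of the points blown up on $E_\sigma$. For $\sigma\notin I$ there is at least one such point, by minimality. The nodes present on $E_\sigma$ when it is created have degree one, and each other node on it lies at a blown-up point. Hence
\begin{equation}\label{eq:b}
d_\sigma^{\tau},\ d_\sigma^{\tau'}\le b_\sigma-1\quad\text{for }\sigma\in T.
\end{equation}
For an effective cycle $Y=\sum y_\sigma E_\sigma$ one has $\chi(Y+E_\sigma)=\chi(Y)+h_\sigma-Y\cdot E_\sigma$. By induction, $\chi(Y)$ is an integer combination of the numbers $h_\sigma$ with $y_\sigma>0$, and
\begin{equation}\label{eq:chi}
2\chi(Y)=-Y^2-\sum_\sigma y_\sigma h_\sigma(b_\sigma-2).
\end{equation}

Suppose that the statement fails. By Remark~\ref{rem:regular}, there is then an integral cycle $Y_0=\sum y_\sigma E_\sigma$ with $y_\gamma=0$ for $\gamma\in I$ and
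$$
-Y_0\cdot E_\sigma=h_\sigma(d_\sigma^{\tau'}-d_\sigma^{\tau})\quad\text{for }\sigma\in T.
$$
The right hand side is non-zero for $\sigma=\tau$, so $Y_0$ is not zero on $T$. Exchanging $\tau$ and $\tau'$ changes the sign of $Y_0$. We may thus assume that the set $\{\sigma\in T:y_\sigma>0\}$ is not empty. Let $U$ be a connected component of it, and let $Y=\sum_{\sigma\in U}y_\sigma E_\sigma$.

The neighbours of $U$ have non-positive coefficients in $Y_0$, so $-Y\cdot E_\sigma\le-Y_0\cdot E_\sigma$ for $\sigma\in U$. By (\ref{eq:b}) and (\ref{eq:chi}),
$$
0<2\chi(Y)\le\sum_{\sigma\in U}y_\sigma h_\sigma(1-d_\sigma^\tau).
$$
The terms with $\sigma\ne\tau$ are non-positive. Therefore $\tau\in U$ and
\begin{equation}\label{eq:contradiction}
2\chi(Y)\le(y_\tau-1)h_\tau+\sum_{\sigma\in U}h_\sigma(1-d_\sigma^\tau)=(y_\tau-1)h_\tau+\chi(E_U).
\end{equation}
Let $\rho$ be the vertex of $U$ nearest to $o$. By Lemma~\ref{lemma:tree}, $\chi(E_U)=h_\rho$, and $h_\rho$ divides $h_\sigma$ for all $\sigma\in U$. So it divides $\chi(Y)$, and $\chi(E_U)\le\chi(Y)$. Next, let an edge $p$ join $\tau$ to $\alpha\in I$. Then
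$$
0<\chi(Y+E_\alpha)=\chi(Y)+h_\alpha-y_\tau h_p\le\chi(Y)-(y_\tau-1)h_\tau .
$$
These two inequalities contradict (\ref{eq:contradiction}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cyclotomic}]
Suppose first that $\nu_1$ is defined by a curve $\{f_1=0\}$. Take $g\in\m$ with finite values. For large $n$, the functions $f_1+g^n$ give infinitely many elements of $S$ with the same second coordinate $\nu_2(f_1)$. On the other hand $P^S|_{t_2=0}=1$, so each binomial in the expansion of $P^S$ involves $t_2$. If the expansion were finite, each power of $t_2$ would occur in finitely many monomials only. So $P^S$ is not cyclotomic.

Now let all the valuations be divisorial, and substitute $x_\sigma=\ut^{M_\sigma}$. By (\ref{eq:main}), $P^S$ is cyclotomic if and only if $Q_I$ is. One has $Q_I=\prod_TQ^T$, where $T$ runs over the components of $\Gamma\setminus I$. Here $Q^T$ is the sum of $(-1)^{|\omega|-|T|}\Pi_\omega$ over the partial orientations whose set of non-sinks is $T$.

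Suppose that $\tau$ is the only vertex of $T$ adjacent to $I$. Then all the edges of $T$ are directed towards $\tau$, and $\Out(\tau)$ is an arbitrary non-empty set of edges $p_\gamma$ from $\tau$ to its neighbours $\gamma\in I$. The signed sum over these sets is $1-\prod_\gamma x_\gamma^{d_\gamma(p_\gamma)}$. So $Q^T$ is a product of binomials, and the condition is sufficient.

Conversely, let $Q_I$ be cyclotomic. Suppose that some $T$ has vertices $\tau\ne\tau'$ adjacent to $\alpha,\alpha'\in I$ respectively. The polynomial $Q^T$ divides a product of binomials. Its irreducible factors in $\Q[\ut^{\pm1}]$ are therefore cyclotomic polynomials in monomials, and
\begin{equation}\label{eq:reciprocal}
Q^T(\ut)=\pm\,\ut^{W}Q^T(\ut^{-1})\quad\text{for some }W\in\Z^r.
\end{equation}

For $\sigma\in T$, let $Y$ be the rational cycle supported on $T$ with $Y\cdot E_\rho=E_\sigma^*\cdot E_\rho$ for $\rho\in T$. Its coefficients on $T$ are positive, and $Y=E^*_\sigma-\sum_{\gamma\in I}h_\gamma^{-1}(Y\cdot E_\gamma)E^*_\gamma$. Hence $M_\sigma=\sum_{\gamma\in I}h_\gamma^{-1}(Y\cdot E_\gamma)M_\gamma$. The same holds for the other components of $\Gamma\setminus I$, so the $r$ vectors $M_\gamma$ form a basis of $\Q^r$. Moreover, the coordinate $c$ along $M_\alpha$ is positive on $M_\sigma$ for all $\sigma\in T\cup\{\alpha\}$.

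Map (\ref{eq:reciprocal}) to the group ring of $G=\Z^r/\sum_{\gamma\in I\setminus\{\alpha\}}\Z M_\gamma$, which is graded by $c$. The terms of $Q^T$ with an edge directed to a vertex of $I\setminus\{\alpha\}$ become zero. There remains one term $\Pi_\omega$, in which all the edges of $T\cup\{\alpha\}$ are directed towards $\alpha$. Its part of the highest degree is $\pm\ut^{W_\alpha}$, where
$$
W_\alpha=\sum_\sigma\sum_{p\in\In(\sigma)}d_\sigma(p)M_\sigma ,
$$
and its part of the lowest degree is $1$. Thus $W=W_\alpha$ in $G$. The same argument applies to $\alpha'$, and so $W_\alpha-W_{\alpha'}\in\sum_{\gamma\in I}\Z M_\gamma$.

For $\sigma\in T$, the coefficient of $M_\sigma$ in the sum defining $W_\alpha$ is the sum of $d_\sigma(p)$ over the edges of $T$ at $\sigma$, minus $d_\sigma^\tau$. So $W_\alpha-W_{\alpha'}$ is congruent to $\sum_{\sigma\in T}(d_\sigma^{\tau'}-d_\sigma^\tau)M_\sigma$ modulo $\sum_{\gamma\in I}\Z M_\gamma$. This contradicts Lemma~\ref{lemma:lattice}.
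\end{proof}

\section{The classical Poincar\'e series of a collection}\label{sect:classical}
We return to an arbitrary rational singularity and an arbitrary residue field. Let $\Sigma_\sigma$ be the set of nodes of $E$ and of points $p_i$, $i\in\CC$, lying on $E_\sigma$.

\begin{theorem}\label{theo:classical}
For any collection of distinct curve and divisorial valuations,
$$
P(\ut)=\left[\prod_{\sigma\in\Gamma}\frac{\prod_{p\in\Sigma_\sigma}\bigl(1-x_\sigma^{d_\sigma(p)}\bigr)}{(1-x_\sigma)^2}\right].
$$
\end{theorem}

The role of Lemma~\ref{lemma:boolean} is now played by a dimension count. Let $L$ be a line bundle with the degrees $n_\sigma$. Let $\Gamma'$ be a subtree containing $o$, and let $B$ be a finite set of regular closed points of the curve $E_{\Gamma'}$. Put
$$
\kappa(\Gamma',B)=\sum_{U\subset\Gamma',\,K\subset B}(-1)^{|U|+|K|}\dim_k\{s\in H^0(E_{\Gamma'},L):s|_{E_U}=0,\ s|_K=0\}.
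$$

\begin{lemma}\label{lemma:dimension}
One has $\kappa(\Gamma',B)=\prod_{\sigma\in\Gamma'}\kappa_\sigma$. Here $\kappa_\sigma$ is the coefficient of $x^{n_\sigma}$ in $(1-x)^{-2}\prod_p(1-x^{d_\sigma(p)})$, and $p$ runs over the set $\Sigma'_\sigma$ of nodes of $E_{\Gamma'}$ and of points of $B$ lying on $E_\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:conic},
$$
\kappa_\sigma=\sum_{K\subset\Sigma'_\sigma}(-1)^{|K|}\dim_{k_\sigma}\{s\in H^0(E_\sigma,L):s|_K=0\}.
$$
Since $k_o=k$, this settles the case $\Gamma'=\{o\}$. Otherwise let $\sigma\ne o$ be a leaf of $\Gamma'$, joined to $\Gamma''=\Gamma'\setminus\{\sigma\}$ by the node $p$. For given $U$ and $K$, let $H$ and $H''$ be the spaces of sections on $E_\sigma$ and on $E_{\Gamma''}$ which satisfy the vanishing conditions. Let $H_0$ and $H_0''$ be their subspaces of sections vanishing at $p$.

Since $k(p)=k_\sigma$, the evaluation of $H$ at $p$ is either zero or onto. In both cases the pairs of sections which agree at $p$ form a space of dimension
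$$
\dim_kH_0+\dim_kH_0''+\dim_{k_\sigma}(H/H_0)\cdot\dim_k(H''/H_0'').
$$
The first summand does not depend on $U\cap\Gamma''$, and the second does not depend on $U\cap\{\sigma\}$. So both disappear from the alternating sum. The third one gives $\kappa_\sigma\cdot\kappa(\Gamma'',(B\cap E_{\Gamma''})\cup\{p\})$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:classical}]
We use the notation of Section~\ref{sect:semigroup}. For $Z\in\Lambda_{\uv}$, put
$$
\psi(Z)=\sum_{K\subset\{1,\ldots,r\}}(-1)^{|K|+1}\len R\big/\bigl(J(\uv+\one_K)\cap H^0(X,\OO_X(-Z))\bigr).
$$
Then $\psi(Z_{\uv})$ is the coefficient of $\ut^{\uv}$ in $P$. By (\ref{eq:finite}), for all but finitely many $Z$ one has $\nu_1>v_1$ on $H^0(X,\OO_X(-Z))$, and hence $\psi(Z)=0$. So (\ref{eq:telescope}) applies to $\psi$.

For $i\notin\CC$, the condition $\nu_i>v_i$ on a section of $L=\OO_X(-Z)$ means vanishing on $E_{\delta_i}$. Therefore
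$$
\Delta\psi(Z)=\sum_{U\subset\Gamma,\,K\subset\CC}(-1)^{|U|+|K|+1}\len R/H_{U,K}.
$$
Here $H_{U,K}$ consists of the sections of $L$ which vanish on $E_U$ and whose order on $\w C_i$ is at least $a_i$ for $i\in\CC\setminus K$ and at least $a_i+1$ for $i\in K$. If $a_i<0$, this ideal does not depend on whether $i\in K$. If $m_\sigma<0$, it does not depend on whether $\sigma\in U$. So $\Delta\psi(Z)=0$ unless the pair $(\uv,Z)$ is admissible.

Let the pair be admissible. Send a section from $H_{\emptyset,\emptyset}$ to its restriction to $E$ and to its terms of order $a_i$ on the curves $\w C_i$, $i\in A$. By Lemma~\ref{lemma:lift}, this is a surjection onto
$$
\{s\in H^0(E,L):s(p_i)=0\text{ for }i\in A\}\oplus\bigoplus_{i\in A}k(p_i).
$$
The ideal $H_{U,K}$ is the preimage of the direct sum of two subspaces. The first depends only on $U$ and $K\setminus A$, and the second only on $K\cap A$. If $A\ne\emptyset$, the alternating sum therefore vanishes. If $A=\emptyset$, it equals $\kappa(\Gamma,\{p_i:i\in\CC\})$. The theorem now follows from Lemma~\ref{lemma:dimension} and (\ref{eq:monomial}).
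\end{proof}

\begin{remark}
For $k=\C$ all the degrees equal one, and we get the formulae of \cite{Duke,DG,Inv,CMH}. In the situation of Remark~\ref{rem:source}, the ratio $P/P^S$ for a curve valuation is $\prod_j(1-t^{\ell_jM_{\rho_j}})/(1-t^{M_{\rho_j}})$. For a divisorial valuation it has the additional factor $(1-t^{M_{\delta_1}})^{-1}$. These are the formulae of \cite[Theorems~2 and~3]{CDG}.
\end{remark}

\section{Other valuations and other singularities}\label{sect:other}
A ring may have valuations which are not multiples of curve or divisorial ones. For $\K[[x,y]]$, Case~II of \cite{CDG} gives such valuations. Their series are obtained by passing to a limit, as is done for other valuations in \cite{DGN,CDGH}.

\begin{proposition}\label{prop:limit}
Let $\nu$ be a valuation which is not a multiple of a curve or of a divisorial one. There are an integer $e\ge1$ and divisorial valuations $\mu_1,\mu_2,\ldots$ such that $\min\{\nu,n\}=\min\{e\mu_j,n\}$ on $R$ for all $j>n$.
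\end{proposition}

\begin{proof}
The prime ideal $\nu^{-1}(+\infty)$ is zero, since otherwise $\nu$ would be a multiple of a curve valuation. So $\nu$ extends to the field of fractions, and its centre on each resolution is a closed point. Start from a resolution and blow up the successive centres $q_0,q_1,\ldots$. The minimal values of $\nu$ on their maximal ideals form a non-increasing sequence of positive integers. After renumbering, we may assume that all of them equal $e$.

Take $u\in\OO_{q_0}$ with $\nu(u)=e$. It generates $\m_{q_{j-1}}\OO_{q_j}$ for each $j\ge1$, so it is an equation at $q_j$ of the last exceptional curve. Let $\mu_j$ be the valuation of this curve. For $f\ne0$, write $f=u^{\mu_j(f)}f_j$ with $f_j\in\OO_{q_j}$. If $f_j$ is a unit, then $\nu(f)=e\mu_j(f)$ and $f_{j+1}=f_j$. Otherwise $\mu_{j+1}(f)>\mu_j(f)$. Hence either $\nu(f)=e\mu_j(f)$, or $\nu(f)\ge e\mu_j(f)\ge j-1$.
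\end{proof}

The coefficients of $\ut^{\uv}$ in $P^S$ and in $P$ depend only on the functions $\min\{\nu_i,v_i+1\}$. Multiplying $\nu_i$ by $e$ replaces $t_i$ by $t_i^e$. So, for any collection of pairwise non-proportional valuations, both series are coefficientwise limits of the series of Theorems~\ref{theo:semigroup} and~\ref{theo:classical}, up to this substitution.

Finally, we show that rationality is needed in Theorem~\ref{theo:semigroup}. The right hand side of (\ref{eq:main}) makes sense for any normal singularity. For a related characterization of rationality by complete ideals, see \cite{Cutkosky}.

\begin{proposition}\label{prop:converse}
Let $R$ be a complete normal Noetherian local domain of dimension two with an algebraically closed residue field. If (\ref{eq:main}) holds for all the collections and all their resolutions, then $R$ is rational.
\end{proposition}

\begin{proof}
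Take a resolution $X$ with a normal crossing divisor $E$ as in Section~\ref{sect:resolution}, and a line bundle $L$ of degree zero on each $E_\sigma$. Choose a cycle $Z>0$ such that $L(-Z)$ is very ample over $R$. By Bertini's theorem on $E$, this bundle has a section whose divisor $\w C=\sum\w C_i$ meets $E$ transversally at regular points. Then $X$ is a resolution of the collection formed by the branches of $C=\pi(\w C)$ and by all the components $E_\sigma$, and $Z=\sum_{i\in\CC}E^*_{\delta_i}$.

For this collection $I_A=\Gamma$ and $Q_{I_A}=1$ for all $A$, so all the terms in (\ref{eq:main}) are non-negative. The term with $A=\CC$ shows that there are functions $f$ with $w(f)=Z$ and with arbitrarily large values on all the branches of $C$. The normalization of $C$ is finite over $C$. So, for any $n$, such an $f$ can be chosen congruent modulo $\m^n$ to a function $g$ vanishing on $C$. For large $n$ one has $w(g)=Z$.

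The divisor of $g$ on $X$ is then $Z+\w C+D$, where $D\ge0$ has no exceptional components and $D\cdot E_\sigma=0$ for all $\sigma$. Hence $D=0$, and $L\cong\OO_X(Z+\w C)$ is trivial. Thus $\operatorname{Pic}X$ embeds in $\Z^\Gamma$ by the degrees, and the divisor class group $\operatorname{Pic}X/\sum\Z E_\sigma$ of $R$ is finite. By \cite[Theorem~17.4]{Lipman}, a complete normal local domain of dimension two with an algebraically closed residue field and a finite divisor class group is rational.
\end{proof}

\end{document}
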